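\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\blank}{\text{\textvisiblespace}}
\newcommand{\Info}{\textit{Info}}
\newcommand{\Work}{\textit{Work}}
\newcommand{\Home}{\textit{Home}}
\newcommand{\tape}{\textit{tape}}
\newcommand{\qs}{q_{\mathrm{start}}}
\newcommand{\scan}{\mathrm{scan}}
\newcommand{\send}{\mathrm{send}}
\newcommand{\none}{\mathrm{none}}
\newcommand{\Rewrite}{\texttt{Rewrite}}
\newcommand{\Advance}{\texttt{Advance}}
\newcommand{\Realign}{\texttt{Realign}}
\newcommand{\Erase}{\texttt{Erase}}
\newcommand{\Return}{\texttt{Return}}

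\begin{document}

\title{A Short Proof That A Turing Machine Can Resist Isolated Bursts Of Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\c{C}apuni and G\'acs showed that any Turing machine can be simulated,
with constant slowdown, by a one-tape machine that malfunctions in bursts of up
to $\beta$ steps, provided that the bursts are at least $V$ steps apart,
for a suitable $V=O(\beta^2)$.
We give a much shorter construction and proof, with the same parameters.
Our machine works in rounds.
A round overwrites at most one short interval of the stored data, and ends on
that interval.
Whatever a corrupted state writes is therefore inspected by the next round.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A fault of a Turing machine is a step in which the new state, the written symbol
and the move of the head are chosen by an adversary.
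Can a machine compute correctly if faults keep occurring, in short bursts that are
well separated in time?

The study of computation with unreliable parts goes back to
von Neumann~\cite{vN}, who protected circuits by repetition and voting.
Reliable cellular automata were built in one dimension by G\'acs~\cite{G86},
and in three dimensions, much more simply, by G\'acs and Reif~\cite{GR}.
The question above was answered affirmatively by \c{C}apuni and
G\'acs~\cite{CG12}.
Later work~\cite{C13,CG21} treats independent random faults, using a hierarchy of
simulations at the price of a slowdown that is no longer constant.
We know of no proof of the theorem of~\cite{CG12} by a simpler method than the
original one.

Storing the data redundantly is easy.
The difficulty is that a burst leaves the machine in an arbitrary state, from which
it may go on to do damage far from the burst.
The machine of~\cite{CG12} guards against this by constant zigzagging and
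consistency checks.
A failed check starts a recovery procedure of several stages, which marks an
interval and reconstructs its addresses and sweep numbers.
The proof has to follow a burst into each of these stages.

\subsection{Writing first, checking afterwards}

We let the corrupted state do its damage.
The state set is arranged so that from \emph{any} state the machine overwrites at
most one short interval of data, and then starts a new round \emph{at that
interval}.
Bursts are isolated, so the next few rounds are correct and repair the
interval.
The rule that repairs is also the rule that computes: it rewrites one copy of a
repeated value.
There is no zigzagging, no sweep counter and no reconstruction procedure, and
the proof never asks what the corrupted state is.

Several ingredients are borrowed.
Colonies with unused margins, repetition codes, and arrows pointing to the active
colony all appear in~\cite{CG12}.
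Keeping the simulated state on the tape and changing one cell at a time is a
standard device for asynchronous cellular automata (see, for example,~\cite{CDFM}).
Our time limit on a round is the familiar watchdog timer, and recovery from an
arbitrary state is the point of view of self-stabilization~\cite{D74}.
The proof uses no result of these papers.

\subsection{Turing machines and codes}

We use the model of~\cite{CG12}.
A Turing machine $M$ has a state set $\Gamma$, a starting state $\qs$,
a set $F$ of final states, an alphabet $\Sigma\supseteq\{\blank,0,1\}$, and a
transition function
$\delta:\Sigma\times\Gamma\to\Sigma\times\Gamma\times\{-1,0,1\}$.
Its one tape is indexed by $\mathbb{Z}$, and the head starts at cell $0$.
Once in $F$, the machine stays in $F$ and leaves the tape unchanged.
We write $M(x,t)$ for its configuration at time $t$ on a binary input $x$.

\begin{definition}[Noisy history]
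A \df{history} is a sequence of configurations $\eta(0),\eta(1),\dots$ in which each
step may change the state and the scanned cell, and moves the head by at most one cell.
A step that does not obey $\delta$ is a \df{fault}.
A history is \df{$(\beta,V)$-noisy} if its faults are covered by \df{bursts}:
intervals of at most $\beta$ steps, with at least $V$ steps between any two of them.
\end{definition}

\begin{definition}[Transition program]
Fix a universal machine $U$.
Symbols and states of $M$ are numbered, and written in binary.
A string $p$ is a \df{transition program} of $M$ if $U$ computes $\delta(a,q)$
from $p,a,q$ using $O(L)$ cells and $O(L)$ turns of the head, where
\[
 L=|p|+\lceil\log|\Sigma|\rceil+\lceil\log|\Gamma|\rceil .
\]
We only use the consequence that this takes space $O(L)$ and time $O(L^2)$.
\end{definition}

A \df{block code} of block size $Q$ is a pair of maps
$\varphi_*:\Sigma_2\to\Sigma_1^Q$ and $\varphi^*:\Sigma_1^Q\to\Sigma_2$ with
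$\varphi^*(\varphi_*(a))=a$.
A tape is encoded symbol by symbol.

\subsection{The result}

Three conventions are in force.
As in~\cite[Section~5]{CG12}, the result of a computation is a bit, left in
cell $0$.
As in~\cite[Section~3.1]{CG12}, block $0$ of the starting configuration
$\varphi_*(x)$ also records the starting state of the simulated machine.
Finally, the numbering of states, which~\cite{CG12} leaves unspecified, is taken to
put the final states last, so that they can be recognized.
Remarks~\ref{rem:start} and~\ref{rem:final} discuss the last two conventions.

\begin{theorem}[Main]\label{thm:main}
Let $M_2$ be a Turing machine with transition program $p_2$, let $L$ be as above,
and let $\beta$ be a positive integer.
One can construct
\begin{itemize}
\item integers $Q=O(\beta+L)$ and $V=O(Q^2)$,
\item a block code $(\varphi_*,\varphi^*)$ of block size $Q$,
\item a machine $M_1$ with $Q^{O(1)}$ states and $O(1)$ tape symbols, and a function
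$f$ on its alphabet,
\end{itemize}
with the following property.
Let $M_2$ enter a final state at time $T$ on input $x$, and let $\eta$ be a
$(\beta,V)$-noisy history of $M_1$ starting from $\varphi_*(x)$.
If $t\ge VT$ and none of the last $V$ steps up to time $t$ is a fault, then
\[
 f(\eta(t).\tape[0])=M_2(x,T).\tape[0].
\]
\end{theorem}

This is the Main Theorem of~\cite{CG12}, with the small improvement that the
alphabet has constant size.
(The words ``at most $V$ steps'' in the statement there are a slip for ``at
least'', as the abstract and Section~5 of that paper show.)
No constant hidden by $O(\cdot)$ depends on $\beta$, $M_2$ or $x$.

Section~\ref{sec:structure} describes the tape and the states of $M_1$, and
Section~\ref{sec:simulation} gives its rules.
Section~\ref{sec:faults} follows the machine through one work period containing a
burst.
Section~\ref{sec:proof} deduces the theorem.

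\section{Program Structure}\label{sec:structure}

\subsection{Layout}

With a sufficiently large constant $C$, put
\[
 B=\beta+CL,\qquad Q=50B.
\]
For any integer $b$, the \df{frame at $b$} consists of the $48$ \df{slots}
$[b+iB,\,b+(i+1)B)$, $0\le i<48$.
\df{Colony} $j$ is the interval $[jQ-B,\,(j+1)Q-B)$.
It consists of the frame at $jQ$ and a \df{margin} of $B$ cells on each side.
Margins are allowed to fill up with garbage.
Thanks to them, the following holds for every cell $y$:
\begin{equation}\label{eq:margin}
\parbox{0.8\textwidth}{Among the slots of all colonies, $[y,y+B)$ meets at most two,
and these belong to the colony containing $y$.}
\end{equation}
The \df{zone} of $b$ is
\[
 Z(b)=[b-Q-B,\;b+2Q-B).
\]
It contains the \df{middle} frame at $b$ and the two \df{side} frames at $b\pm Q$.
Its \df{interior} is obtained by removing $B$ cells from each end, and still
contains all three frames.
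Thus $Z(jQ)$ is the union of colonies $j-1$, $j$ and $j+1$.

\subsection{Fields}

A cell of $M_1$ has three fields, all blank in a blank cell.
\begin{enumerate}[1.]
\item $\Info$ holds the data, over the alphabet
$\{\blank,0,1,\#_0,\dots,\#_{47}\}$.
\item $\Work$ is scratch space, over an alphabet of constant size.
It is always initialized before use, so its old content does not matter.
\item $\Home$ is blank or a direction.
Every transition records its move in the state.
A transition that finds $\Home$ blank fills it with the direction opposite to the
previous move, if that move was nonzero.
No transition changes a nonblank $\Home$.
\end{enumerate}
The first visit to a cell comes from the side of cell $0$.
Hence $\Home$ points towards $0$ in every visited cell at which no faulty step has
started or ended, other than cell $0$ itself.

\subsection{Rounds}

The states of $M_1$ are of three kinds.
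\begin{description}
\item[Ready.] The state holds a \df{guess}: an integer $b$ such that the head
position $y$ lies in $Z(b)$.
It is stored as the offset $b-y$.
A \df{round} lasts from one ready state to the next, and begins with thinking.

\item[Thinking.] These states never change $\Info$.
They carry a clock with range $O(Q^2)$, increased in each step, and a counter with
range $O(Q)$ that follows the displacement of the head.
If either would leave its range, the machine becomes ready, with some fixed offset.
Otherwise thinking ends by passing to a ready state or a writing state.

\item[Writing.] The state holds a number $0\le i<B$ and the next offset.
It copies a symbol from the $\Work$ field of the scanned cell to its $\Info$ field.
If $i>0$, the machine moves left and decreases $i$.
If $i=0$, it stays in place and becomes ready.
\end{description}
To overwrite an interval of $B$ cells, a round prepares the new content on their
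$\Work$ track and starts writing at their right end, with $i=B-1$.

\begin{lemma}[Arbitrary state]\label{lem:any}
Started in any configuration and run without faults, $M_1$ becomes ready within
$O(Q^2)$ steps.
It does so at a cell $y$ within distance $O(Q)$ of where it started, having changed
$\Info$ only in $[y,y+B)$.
\end{lemma}
\begin{proof}
The clock and the counter bound the duration and the extent of thinking, which
leaves $\Info$ alone.
Writing, if there is any, covers at most $B$ consecutive cells and ends on the
leftmost one.
\end{proof}

In particular, a round without faults takes $O(Q^2)$ steps.

\section{The Simulation}\label{sec:simulation}

\subsection{Changing one cell at a time}

First we put the computation of $M_2$ into a form that needs no state.
A \df{value} is either \df{blank} or a string in $\{0,1\}^{B-1}$.

\begin{lemma}[Stateless form]\label{lem:stateless}
For each input $x$ there are arrays of values $c_0,c_1,\dots$, indexed by
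$\mathbb{Z}$, and positions $u_0=0,u_1,\dots$, called their \df{centers}, with the
following properties.
\begin{enumerate}[\upshape (a)]
\item\label{s:step} $|u_{m+1}-u_m|=1$.
The array $c_{m+1}$ differs from $c_m$ exactly at $u_m$, and is nonblank there.
\item\label{s:interval} The nonblank positions of $c_m$ form an interval that
contains $0$, all earlier centers, and at least one of $u_m,u_{m+1}$.
\item\label{s:local} If $c_m(j-1),c_m(j),c_m(j+1)$ are not all blank, then from
these three values alone one can compute the sign of $u_m-j$ and, if $j=u_m$,
the value $c_{m+1}(j)$.
This takes space $O(B)$ and time $O(B^2)$.
\item\label{s:end} If $M_2$ enters a final state at time $T$, then for all $m\ge9T$
we have $u_m\in\{0,1\}$, and the first bit of $c_m(0)$ is $M_2(x,T).\tape[0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modify $M_2$ into a machine $N$ as follows.
A step without a move is replaced by a step to the right and a step back.
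The symbol in cell $0$ carries a flag, and $N$ remembers in which direction it last
left the flag.
Once the state of $M_2$ is final, $N$ always steps towards the flag, or to the right
when it is on the flag.
From time $3T$ on, $N$ therefore shuttles between cells $0$ and $1$, with the
result in cell $0$.

Our nonblank values are triples $(a,d,\tau)$.
Here $a$ is a symbol of $N$, $d=\pm1$ is an \df{arrow}, and the \df{tag} $\tau$ is
$\none$, $\scan\;q$ or $\send\;q$, for a state $q$ of $N$.
We write a triple as $B-1$ bits, of which the first is the underlying symbol of
$M_2$ whenever that symbol is $0$ or $1$.
A blank value stands for a blank symbol without a tag.
The array $c_0$ holds the input, with all arrows pointing left.
Position $0$ (nonblank even if $x$ is empty) has the flag and the tag $\scan\;\qs$,
and there are no other tags.

Suppose that $N$, in state $q$ at cell $h$, replaces $a$ by $a'$, enters state $q'$
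and moves to cell $h+d$, which contains $e$.
We represent this step by three successive changes:
\[
\begin{array}{c|l|l}
\text{center}&\text{old value}&\text{new value}\\ \hline
h   &(a,\ \cdot\,,\ \scan\;q)                 &(a',\ d,\ \send\;q')\\
h+d &(e,\ \cdot\,,\ \none)\text{ or blank}    &(e,\ -d,\ \scan\;q')\\
h   &(a',\ d,\ \send\;q')                     &(a',\ d,\ \none)
\end{array}
\]
Properties \eqref{s:step}, \eqref{s:interval} and \eqref{s:end} can be read off the
table.

For \eqref{s:local}, note that a position is the center exactly in the following
cases, one for each row.
It has a $\scan$ tag and neither neighbor has a tag; or it has no tag and a neighbor
with a $\send$ tag points at it; or it has a $\send$ tag and a neighbor has a
$\scan$ tag.
The table then gives the new value, using at most one run of $U$ on $p_2$.
Each new arrow points at the next center.
By induction, the arrow of every nonblank position other than the center points
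towards the center.
From a blank position other than the center, the center lies in the direction of
the nonblank neighbor, by \eqref{s:step} and \eqref{s:interval}.
\end{proof}

\subsection{Coding}

Slot $i$ of a frame \df{holds} the nonblank value $v$ if its $\Info$ track
is $v\#_i$.
It holds the blank value if its $\Info$ track is all blank.
An undamaged colony with a nonblank value $v$ looks like this:
\[
 \underbrace{\text{margin}}_{B}\;\;
 \underbrace{v\,\#_0}_{B}\;\;\underbrace{v\,\#_1}_{B}\;\cdots\;
 \underbrace{v\,\#_{47}}_{B}\;\;\underbrace{\text{margin}}_{B}
\]

\begin{definition}[Reading]
The \df{reading} of a frame is the lexicographically first nonblank value held by at
least $20$ of its slots.
If there is no such value, the reading is blank.
An integer $b$, and also its zone, is \df{visible} if the frames at
$b-Q$, $b$ and $b+Q$ do not all read blank.
\end{definition}

Clearly, writing the reading of a frame into one of its slots does not change that
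reading.

For a nonblank symbol $a$, the codeword $\varphi_*(a)$ consists of $48$ slots holding
$(a,-1,\none)$, followed by $2B$ blank cells.
Its $\Work$ and $\Home$ tracks are blank.
We put $\varphi_*(\blank)=\blank^Q$, and let $\varphi^*$ extract the symbol from the
reading.
In the starting configuration every slot of colony $j$ holds $c_0(j)$, everything
else is blank, and $M_1$ is ready at cell $0$ with guess $0$.
The function $f$ returns the $\Info$ field.
The machine $M_1$ has no final states.

\subsection{Rules}\label{sec:rules}

A round that starts at cell $y$ with guess $b$ first computes the three readings in
$Z(b)$.

Suppose that $b$ is visible.
The round applies Lemma~\ref{lem:stateless}\eqref{s:local} to the three readings.
The \df{target} of each frame is its reading, with one exception: if the middle
frame is found to be the center, its target is the new value.
\begin{description}
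\item[\Rewrite.] If some slots of the three frames do not hold the target of their
frame, write the target into one of them.
Choose a slot of a side frame if possible.
Keep the guess.
\item[\Advance.] Otherwise, shift the guess by $Q$ towards the center, and move the
head to the new guess.
\end{description}
At the center, \Advance{} cannot occur: the target of the middle frame differs from its
reading, so not all its slots hold the target.

Suppose that $b$ is not visible.
\begin{description}
\item[\Realign.] If $y\in Z(b')$ for some visible $b'$, make one such $b'$ the guess,
and end the round at $y$.
\item[\Erase.] Otherwise, if $\Info$ is not all blank on $[y,y+B)$, write blanks
there.
Keep the guess.
\item[\Return.] Otherwise, shift both the head and the guess by $Q$ in the direction
given by $\Home$ at $y$.
\end{description}

These rules fit the limits set for thinking.
A reading needs a constant number of comparisons of strings of length $B$, hence
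$O(Q^2)$ steps.
For \Realign, only frames within distance $3Q$ of $y$ matter.
A frame with a nonblank reading contains a word $v\#_i$ with $v\in\{0,1\}^{B-1}$, and
this word determines the position of the frame.
Such words cannot overlap, so there are $O(1)$ of them in that range, and a pass with a
counter finds them.
Only $O(1)$ frames have to be read.

The state holds a constant number of counters of range $O(Q^2)$.
Strings of length $O(L)$, such as $p_2$ and the number of the first final state, are
built into the transition table.
So there are $Q^{O(1)}$ states.
We choose the ranges of the clock and the displacement counter large enough for the
computations just described.
If the readings do not come from any array $c_m$, the round may do anything within
these limits; this case will not arise.

\Rewrite{} and \Advance{} consult only the three frames, and we do their scratch work
over those frames.
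Therefore:
\begin{equation}\label{eq:confined}
\parbox{0.8\textwidth}{A round that starts with a visible guess $b$ in the interior of
$Z(b)$ stays in that interior, and ends in the interior of the zone of its new guess.}
\end{equation}

\section{Faults}\label{sec:faults}

Fix the input $x$, and write $Z_m=Z(u_mQ)$.
Work period $m$ will turn $c_m$ into $c_{m+1}$.

\subsection{Integrity}

\begin{definition}[Bad slot]
A slot of colony $j$ is \df{$m$-bad} if it holds neither $c_m(j)$ nor $c_{m+1}(j)$.
\end{definition}

\begin{lemma}[Reading]\label{lem:reading}
Suppose that no colony has more than $8$ slots that are $m$-bad.
Then every frame not at a multiple of $Q$ reads blank, and the readings of the
colonies form either $c_m$ or $c_{m+1}$.
\end{lemma}
\begin{proof}
Let $b$ not be a multiple of $Q$.
If slot $i$ of the frame at $b$ holds a nonblank value, its last cell contains a
misplaced $\#_i$, so it lies in a margin or in a bad slot of some colony.
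The $48$ last cells are spaced $B$ apart.
At most $2$ of them lie in margins.
They meet at most two colonies, so at most $16$ lie in distinct bad slots.
As $18<20$, the frame reads blank.

In colony $j$, at least $40$ slots hold $c_m(j)$ or $c_{m+1}(j)$, so one of these two
values is held by at least $20$ slots.
Any other value is held by at most $8$.
The reading is therefore one of the two, also when one or both are blank.
Finally, $c_m$ and $c_{m+1}$ differ in only one position.
\end{proof}

\begin{definition}[Regular time]
A time $t$ is \df{$m$-regular} if the following hold.
\begin{enumerate}[(R1)]
\item The machine is ready, with guess $u_mQ$, in the interior of $Z_m$.
\item For $j=u_m\pm1$, every slot of colony $j$ holds $c_m(j)$.
\item No colony has more than $4$ slots that are $m$-bad.
\item Every earlier faulty step started and ended in $Z_0\cup\dots\cup Z_m$.
\end{enumerate}
\end{definition}

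Time $0$ is $0$-regular.

\subsection{Undisturbed rounds}

Fix $m$, and write ``bad'' for ``$m$-bad''.
Call a round \df{closing} if it starts with readings $c_{m+1}$ and guess $u_{m+1}Q$,
and rewrites a slot of the middle frame.

\begin{lemma}[Progress]\label{lem:progress}
Suppose that the machine is ready within distance $DQ$ of cell $u_mQ$, that no colony
has more than $8$ bad slots, and that all earlier faulty steps started and ended in
$Z_0\cup\dots\cup Z_{m+1}$.
If no further fault occurs, then one of the next $O(D+1)$ rounds is closing, and the
rounds before the first closing one create no bad slot.
\end{lemma}
\begin{proof}
As long as Lemma~\ref{lem:reading} applies, every visible integer is a multiple of $Q$.
By Lemma~\ref{lem:stateless}\eqref{s:step} and~\eqref{s:interval}, the visible zones
cover an interval $J$ that contains $Z_0,\dots,Z_{m+1}$.

A \Rewrite{} that is not closing puts into a colony either its reading or, when the
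colony is $u_m$, the value $c_{m+1}(u_m)$.
An \Erase{} happens only at a cell $y\notin J$.
By~\eqref{eq:margin} it touches only the slots of the colony of $y$, which is blank in
both $c_m$ and $c_{m+1}$.
So neither rule creates a bad slot, and Lemma~\ref{lem:reading} continues to apply.
Moreover, the readings change at most once, from $c_m$ to $c_{m+1}$.

Outside $J$, the field $\Home$ of a visited cell points towards $0$, and hence towards
$J$.
While the head is outside $J$, it therefore moves $Q$ cells towards $J$ at least once in
every two rounds.
After $O(D+1)$ rounds it is in $J$, and after at most one \Realign{} its guess is
visible.

A visible guess is kept as long as \Rewrite{} applies.
Meanwhile the targets stay the same: at guess $u_mQ$ the middle target is
$c_{m+1}(u_m)$ both before and after the readings change.
So after at most $3\cdot48$ rounds, \Advance{} shifts the guess towards the current
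center, to another visible guess.
Since \Advance{} never leaves the current center, after $O(D+1)$ rounds the readings
are $c_{m+1}$ and the guess is $u_{m+1}Q$.
There the machine finishes the side frames, and its next round is closing.
\end{proof}

\subsection{A work period with a burst}

\begin{lemma}[Work period]\label{lem:period}
There is a number $P=O(Q^2)$ with the following property.
Let $t$ be $m$-regular, and let at most one burst meet the next $P$ steps.
Then there is an $(m+1)$-regular time $t'$ with $t<t'\le t+P$.
Between $t$ and $t'$, up to the first fault, $\Info$ is changed only by writing values
$c_k(j)$, $k\ge m$, into slots of colony $j$.
\end{lemma}
\begin{proof}
\emph{Before the burst.}
Lemma~\ref{lem:progress} applies at time $t$.
Until a fault occurs or a closing round is completed, the guess is $u_mQ$ and then
$u_{m+1}Q$, and only \Rewrite{} and \Advance{} are used.
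This gives the last assertion of the lemma.
By~\eqref{eq:confined}, the head stays in the interior of the zone of its guess.
If a closing round is completed before any fault, let $t'$ be its end.

\emph{The burst.}
Otherwise, consider the $\beta$ steps beginning with the first fault.
Since $\beta\le B$, the head stays in $Z_m\cup Z_{m+1}$.
The cells scanned in these steps form an interval of length at most $B$, which meets at
most two slots.
If the burst interrupted the writing of a slot, that slot is one of the two, since the
head was in it.

\emph{After the burst.}
By Lemma~\ref{lem:any}, the machine becomes ready at a cell $y$ within distance $O(Q)$
of $u_mQ$, after at most one \df{stray write}, inside $[y,y+B)$.
By~\eqref{eq:margin}, this spoils at most two more slots, both in the colony of $y$.
In all, at most $4$ slots have been spoiled since time $t$, so no colony has more than
$8$ bad slots.
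Lemma~\ref{lem:progress} applies again.
Let $t'$ be the end of the closing round that it provides.

In both cases $t'-t$ is at most the length of a burst plus $O(Q^2)$, and we take this
bound as $P$.

\emph{Regularity of $t'$.}
A closing round ends in a slot of colony $u_{m+1}$ and keeps its guess, which
gives~(R1).
It rewrites the middle frame only because both side frames hold their targets, which
gives~(R2).
We have seen that (R4) holds.

It remains to check (R3) for the colonies $j\ne u_{m+1}\pm1$, the other two being
covered by (R2).
For these $j$ we have $j\ne u_m$, so a slot that is not $m$-bad holds $c_{m+1}(j)$ and
is not $(m+1)$-bad.
The slot written by the closing round holds $c_{m+2}(u_{m+1})$, and is not $(m+1)$-bad
either.
It is thus enough to show that just before the closing round, colony $j$ has at most
$4$ slots that are $m$-bad.

If the colony lies in $Z_m\cup Z_{m+1}$, then $j=u_m\pm1$.
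It had no bad slot at time $t$, by (R2), and has gained at most $4$.

Otherwise the burst did not touch it, and it can have gained bad slots only from the
stray write.
In that case it contains $y$.
If $y$ lies in a visible zone, then the machine has, or obtains by one \Realign, a visible
guess whose zone contains colony $j$.
This guess is not $u_{m+1}Q$, so before the closing round the machine leaves it by
\Advance.
At that moment colony $j$ has no bad slot.
If $y$ lies in no visible zone, then $c_m(j)$ is blank, and the first round makes
$[y,y+B)$ blank unless it is so already.
Either way the colony ends with no more bad slots than it had at time $t$, that is, at
most $4$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $V=10P$.
The bounds on $Q$, $V$ and the size of $M_1$ have been established above.
Any $P$ consecutive steps of $\eta$ meet at most one burst.
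Lemma~\ref{lem:period} therefore gives times $0=t_0<t_1<\cdots$ such that $t_m$ is
$m$-regular and $t_{m+1}\le t_m+P$.

Let $t$ be as in the theorem, and let $t_n\le t<t_{n+1}$.
Then $(n+1)P>t\ge10PT$, so $n\ge10T$.
If $n\ge1$, then $n-1\ge9T$.
By Lemma~\ref{lem:stateless}\eqref{s:step} and~\eqref{s:end}, we can choose
$m\in\{n-1,n\}$ with $u_m=1$.
By (R2), every slot of colony $0$ holds $c_m(0)$ at time $t_m$.
If $n=0$, then $T=0$, and the same is true with $m=0$.

In both cases $m\ge9T$.
At time $t_m$, the $\Info$ field of cell $0$ is the first bit of $c_m(0)$, which is the
result of $M_2$.
Since $t-t_m<2P<V$, there is no fault between $t_m$ and $t$.
By Lemma~\ref{lem:period}, anything written into that field in the meantime is the first
bit of some $c_k(0)$ with $k\ge m$, which is again the result.
\end{proof}

\begin{remark}[The starting configuration]\label{rem:start}
For nonempty inputs, block $0$ can be an ordinary codeword.
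In Lemma~\ref{lem:stateless}, treat a value with no tag, a left arrow and a blank left
neighbor as if it had the flag and the tag $\scan\;\qs$.
This pattern occurs only at position $0$ of $c_0$, because the table writes an arrow
pointing at a blank only together with a $\send$ tag.
\end{remark}

\begin{remark}[Final states]\label{rem:final}
A fault at the last visit to cell $0$ would spoil that cell for good.
So any machine satisfying the theorem has to keep returning to cell $0$ after the
computation is over, wherever the head of $M_2$ goes.
This is the only reason why we test for final states.
No test is needed if $M_2$ finishes with its head at rest on cell $0$.
With an arbitrary numbering of the states, one can build the set $F$ into the table of
$M_1$.
This multiplies the number of states of $M_1$ by $O(|\Gamma_2|)$, which leaves it
polynomial in $Q$ when $p_2$ is a transition table.
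\end{remark}

\section{Conclusions and future work}

Two facts carry the proof.
In undisturbed operation the head stays among the colonies it is about to check or has
just checked, so the damage done by the bursts themselves does not build up in the slots.
A corrupted state may write elsewhere, but only once, and only where the next round
begins.

The machine of~\cite{CG12} was designed as one level of a hierarchy that withstands
random faults, and such a hierarchy is built in~\cite{CG21}.
We make no claim about that model, where long bursts can corrupt many colonies at once.
It would be interesting to know whether rounds of the present kind can shorten that
construction too.

\end{document}
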